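# Global Characters of Positive Representations of Split Real Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Harish-Chandra character formula for the positive representations $\mathcal P_\lambda$ of the modular double of $\mathcal U_q(\mathfrak g_{\mathbb R})$, for every simple Lie algebra $\mathfrak g$. Schwartz test functionals on the totally positive quantum group act by trace class operators. The resulting character is an explicit function of the quantum conjugacy class, whose denominator is the product of the Weyl denominators of $\mathfrak g$ and of its Langlands dual. It equals the sum of the Verma characters attached to the virtual highest weights of $\mathcal P_\lambda$.

**Keywords.** Modular double, positive representation, character formula, quantum dilogarithm, Dehn twist

## 1 Introduction

Frenkel and Ip [FI] introduced the *positive representations* $\mathcal P_\lambda$ of split real quantum groups, following the rank one theory of Ponsot and Teschner [PT]. They were constructed in all types in [Ip1, Ip2]. They are expected to behave like the finite dimensional representations of a compact quantum group, with integrals in place of sums.

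Ip [Ip3] computed their *central* characters: the Casimir obtained by tracing over a finite dimensional module $V$ acts on $\mathcal P_\lambda$ by a value of the Weyl character of $V$. The computation uses *virtual highest weights*, which do not occur in the Hilbert space, and it led him to propose that the compact and split theories are related by analytic continuation.

In this paper we take the trace over $\mathcal P_\lambda$ itself and determine its *global* character. The representation integrates to a unitary operator $U_\lambda$ on $\mathcal P_\lambda\otimes L$, where $L$ carries the quantized functions on the totally positive semigroup (Section 2.4). The same construction for a finite dimensional $V$ gives a matrix with trace $\chi_V$. Let $\mathrm{ch}_V$ be the ordinary character of $V$. With the normalization of Section 2.1, our result is the following.

**Main Theorem.** *Let $\mathfrak g$ be any simple Lie algebra.*

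1. *For Schwartz vectors $\xi,\xi'\in L$, the operator $\pi_\lambda(\xi',\xi)=(1\otimes\langle\xi'|)\,U_\lambda\,(1\otimes|\xi\rangle)$ on $\mathcal P_\lambda$ is of trace class.*
2. *There is an $\mathfrak h$-valued self-adjoint operator $\hat\mu$ on $L$, the conjugacy class, such that $\chi_V=\mathrm{ch}_V(\hat\mu)$ on Gaussian vectors for all $V$. Its spectrum is the closed dominant chamber, and the walls have spectral measure zero.*
3. *We have $\operatorname{Tr}\pi_\lambda(\xi',\xi)=\langle\xi',\Theta_\lambda(\hat\mu)\xi\rangle$, the spectral integral being absolutely convergent, where*

$$\Theta_\lambda(\mu)=\frac{\sum_{w\in W}e^{2\pi i(w\lambda,\mu)}}{D(\mu)},\qquad D(\mu)=\prod_{\alpha>0}4\sinh\pi(\alpha,\mu)\,\sinh\pi(\alpha^\vee,\mu).\tag{1.1}$$

Part 3 holds for all Schwartz vectors, so there is no singular contribution from the walls. This is the analogue of Harish-Chandra's regularity theorem. For simply-laced $\mathfrak g$, (1.1) is the ratio $S_{\lambda\mu}/S_{0\mu}$ of modular $S$-matrix entries in Liouville and Toda field theory [ZZ, DGG], as the Verlinde formula suggests. The formula also gives the virtual highest weights an exact meaning, and recovers every $\mathrm{ch}_V$ by analytic continuation in $\lambda$ (Section 7).

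We know of no earlier proof of parts 1 and 3. Characters of the principal series of *complex* quantum groups, for real $q$, were computed by Voigt and Yuncken [VY]. Totally positive quantum groups are studied as operator algebras in [DSSV, DJM], and rank one harmonic analysis in [PT, Ma]. For the Coxeter cell in type $A$, part 2 is the spectral theorem for the $q$-Toda chain, due to Kashaev [Ka2] in rank one and to Schrader and Shapiro [SS1, SS2] in general; see also [KLS]. We need it in all types and for the big cell, and prove it here.

The proof has three steps. First we factor the Fourier transform of the character into two *half characters*. This uses the Heisenberg double decomposition of [Ka1, Ip4], and resembles the factorization of transfer matrices into $Q$-operators [BLZ]. Each half is a quantum version of Givental's integral [Gi]. Next we construct $\hat\mu$ by scattering theory for the Dehn twist, which quantizes the factorization dynamics of [HKKR]. Here we borrow the methods of $N$-body scattering [La, DG]. Finally we show that each half character is the wave operator multiplied by an explicit $c$-function. The Dehn twist determines $|\mu|^2$ only modulo $2$, so this last step requires a further dilation symmetry.

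Section 2 fixes notation and lists the facts taken from the literature. Section 3 contains three analytic lemmas. Sections 4, 5 and 6 carry out the three steps, and Section 7 gives consequences and examples.

## 2 Preliminaries

Let $q=e^{\pi ib^2}$ with $0<b<1$ and $b^2\notin\mathbb Q$. A quantity is *negligible* in a parameter $R$ if it is $O(R^{-M})$ for every $M$. We put $[x]_+=\max(x,0)$.

### 2.1 Roots and weights

Let $\alpha_i$, $i\in I$, be the simple roots in a Euclidean space $\mathfrak h$. We scale the inner product so that $(\alpha_i,\alpha_i)=2b_i^2$, with $b_i=b$ for long roots, and put $q_i=e^{\pi ib_i^2}$. The symbols $\alpha^\vee=2\alpha/(\alpha,\alpha)$, $\omega_i$, $\rho$, $\rho^\vee$ have their usual meaning. Let $\mathcal C$ be the open dominant chamber and $\mathfrak h_+$ the cone spanned by the $\alpha_i$. Put
$$\mathrm{ch}_V(\mu)=\sum_\nu\dim V_\nu\,e^{2\pi(\nu,\mu)},\qquad\bar\mu=\tfrac12(\mu+w_0\mu).$$

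Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$. The roots $\beta_k=s_{i_N}\cdots s_{i_{k+1}}\alpha_{i_k}$ are the positive roots. For $\sigma_k=\sigma_k(\mu):=(\beta_k^\vee,\mu)$, telescoping gives
$$\sum_k\sigma_k\alpha_{i_k}=\mu-w_0\mu,\qquad\sum_k\operatorname{sgn}(l-k)\,\sigma_k(\alpha_{i_k},\alpha_{i_l})=-2(\alpha_{i_l},\bar\mu).\tag{2.1}$$

### 2.2 The quantum dilogarithm and Feigin families

A *form* is a real linear combination of position and momentum operators, possibly with a constant term. We write $[u,u']=\frac{i}{2\pi}\{u,u'\}$, so that $e^{2\pi iu}u'e^{-2\pi iu}=u'-\{u,u'\}$.

The argument $u$ of a dilogarithm always carries a *colour* $i\in I$. Inside such an argument, $\alpha$, $F$ and $\varepsilon$ stand for $\alpha_i$, $F_i$ and $\varepsilon_i$. We put $\Phi(u)=\Phi_{b_i}(u/b_i)=e^{2\pi i\varphi(u)}$, where
$$\Phi_b(x)=\exp\int_{\mathbb R+i0}\frac{e^{-2ixw}}{4\sinh(bw)\sinh(w/b)}\frac{dw}{w}.$$

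We use the following standard properties [FKV, Wo]. First,
$$\Phi(u-\tfrac i2b_i^2)=(1+e^{2\pi u})\,\Phi(u+\tfrac i2b_i^2),\qquad\Phi(u)\Phi(-u)=\mathrm{const}\cdot e^{\pi iu^2/b_i^2}.\tag{2.2}$$
The function $\Phi$ is holomorphic and nonzero for $|\operatorname{Im}u|<(1+b_i^2)/2$. It tends to $1$ exponentially in closed sectors inside $\operatorname{Re}u<0$, and $|\Phi|\le1$ for $0\le\operatorname{Im}u\le b_i^2/2$. On the real line $\varphi'$ is a convolution of two Fermi functions. Hence $\varphi'>0$, the difference $\varphi'-[u]_+/b_i^2$ is bounded, and $|\Phi-1|\le C\varphi'$.

If $\{u,u'\}=b_i^2$, then $u\oplus u':=\Phi(u-u')^{-1}u'\,\Phi(u-u')$ is the self-adjoint realization of $\frac1{2\pi}\log(e^{2\pi u}+e^{2\pi u'})$, and
$$\Phi(u\oplus u')=\Phi(u)\Phi(u'),\qquad\Phi(u')\Phi(u)=\Phi(u)\Phi(u+u')\Phi(u').\tag{2.3}$$
Finally, write $\Phi(u)=\int\hat\Phi(\sigma)e^{2\pi i\sigma u}d\sigma$. Then $\hat\Phi$ is smooth for $\sigma\ne0$, and
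$$b_i^{-2}e^{\pi ib_i^2\sigma^2}\hat\Phi(\sigma)\hat\Phi(-\sigma)=\frac1{4\sinh(\pi b_i^2\sigma)\sinh(\pi\sigma)}.\tag{2.4}$$

A *Feigin family* of type $(i_1,\dots,i_M)$ is a sequence of forms $z_k$ of colour $i_k$ with $\{z_k,z_l\}=\frac12(\alpha_{i_k},\alpha_{i_l})$ for $k<l$. Its *standard realization* on $L^2(\mathbb R^M)$, where $\{v_k,p_k\}=1$, is
$$z_k=p_k+\tfrac14\sum_l\operatorname{sgn}(l-k)(\alpha_{i_k},\alpha_{i_l})v_l,\qquad\mathrm{wt}_z=\sum_kv_k\alpha_{i_k}.\tag{2.5}$$
The *weight* of a form in $z$ is its bracket with $\mathrm{wt}_z$, so $z_k$ has weight $\alpha_{i_k}$.

Let $F_i(z)$ be the $\oplus$-sum of the $z_k$ of colour $i$. Products are taken in increasing order of the index. For commuting Feigin families $z$ and $y$,
$$\prod_l\Phi(F(z)+y_l)=\prod_k\Phi(z_k+F(y)).\tag{2.6}$$
Indeed, both sides expand into the factors $\Phi(z_k+y_l)$ with $z_k,y_l$ of equal colour, and $z_k+y_l$ commutes with $z_{k'}+y_{l'}$ when $k<k'$ and $l>l'$.

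### 2.3 Positive representations

The space of $\mathcal P_\lambda$ is $L^2(\mathbb R^N)$. Put $\Lambda=w_0\lambda$ and
$$H_k=\Lambda+\sum_{j\le k}v_j\alpha_{i_j},\qquad H=H_N,\qquad\Lambda_k=\tfrac12(H_{k-1}+H_k),$$
$$z_k^-=p_k-\tfrac12(\alpha_{i_k},\Lambda_k),\qquad z_k^+=p_k+\tfrac12(\alpha_{i_k},\Lambda_k-H).$$
The parameters of [Ip3] are given by $2b_i\lambda_i=(\alpha_i,\Lambda)$.

The sequences $(z_1^-,\dots,z_N^-)$ and $(z_N^+,\dots,z_1^+)$ are commuting Feigin families, and $\{H,z_k^\pm\}=\alpha_{i_k}$. From $H_k=s_{i_k}H_{k-1}+(\alpha_{i_k},\Lambda_k)\alpha_{i_k}^\vee$ and (2.1) we obtain
$$\lambda=\bar H+\sum_k(z_k^--z_k^+)\beta_k^\vee,\qquad dv\,dp\,d\lambda=\kappa\,dz^+dz^-dH,\quad\kappa=\prod_kb_{i_k}^{-2}.\tag{2.7}$$

The following four facts are all that we take from the theory of positive representations. See [Ip1, Ip2], [Ip4, §7] and [GS], and also Remark 3.3.

**(P1) Change of words.** Let $z$ be a Feigin family of type $(i_1,\dots,i_N)$, and let $i\in I$. There are forms $\ell_k(z)$ and a finite product $C$ of factors $\Phi(u)^{\pm1}$, with each $u$ of weight zero, having the following properties. The operators $z_k'=C\ell_k(z)C^{-1}$ form a Feigin family for a reduced word ending in $i$, their weights are the simple roots of their colours, and $F_j(z')=F_j(z)$ for all $j$. We put $\varepsilon_i(z)=z_N'$. For $z^+$ one uses the mirror image, in which all brackets and products are reversed.

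**(P2) The crystal.** The tropical limits of these changes (Section 3) are, after $z\mapsto-z$, Lusztig's piecewise linear changes of parametrization of a canonical basis [Lu, BZ]. The crystal $B(\infty)$ has only one highest weight element. Therefore, if all $z_k\le0$ and all $\varepsilon_i^{\rm trop}(z)\ge0$, then $z=0$.

**(P3) The action.** The rescaled generators are $K_i=e^{-\pi(\alpha_i,H)}$, $\mathbf e_i=e^{2\pi e_i}$ and $\mathbf f_i=e^{2\pi f_i}$, where
$$f_i=\big(F_i(z^+)+\tfrac12(\alpha_i,H)\big)\oplus F_i(z^-),\qquad e_i=\big(-\varepsilon_i(z^-)-\tfrac12(\alpha_i,H)\big)\oplus\big(-\varepsilon_i(z^+)\big).$$
These are the formulas of [Ip3, §2.3], where $\mathbf e_i$ is defined by passing to a word ending in $i$.

**(P4) Weyl symmetry.** $\mathcal P_{w\lambda}$ is unitarily equivalent to $\mathcal P_\lambda$ for every $w\in W$.

### 2.4 The corepresentation

Choose two words, each containing every $i\in I$. Reduced words for $w_0$ give the big cell, and Coxeter words give the $q$-Toda chain. Let $L$ be the tensor product of the standard realizations of Feigin families $(x_j)$ and $(y_l)$ of these types. Put $t=\frac12(\mathrm{wt}_x+\mathrm{wt}_y)$, so that $\{t,x_j\}$ and $\{t,y_l\}$ are half the corresponding simple roots. Define
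$$U_\lambda=U_e\,\mathcal K\,U_f,\qquad U_e=\Big(\prod_j\Phi(e+x_j)\Big)^{-1},\quad\mathcal K=e^{2\pi i(H,t)},\quad U_f=\prod_l\Phi(f+y_l),\tag{2.8}$$
where $e$ and $f$ take the colour of the factor.

This is the quantized Lusztig factorization of a totally positive element; compare [Be]. By (2.3) it satisfies $(\Delta\otimes\mathrm{id})U=U_{23}U_{13}$ for the coproduct $\Delta\mathbf e=1\otimes\mathbf e+\mathbf e\otimes K$, $\Delta\mathbf f=K^{-1}\otimes\mathbf f+\mathbf f\otimes1$.

For a finite dimensional module $V$, read $\Phi(u)$ in (2.8) as the power series in $e^{2\pi u}$ with constant term $1$ that solves the first equation in (2.2). Let $H$ act on $V_\nu$ by $-i\nu$. The series terminate, and the trace of the resulting matrix is a Laurent polynomial $\chi_V$, that is, a finite combination of exponentials of forms.

## 3 Estimates in phase space

For a point $Z$ of phase space, let $T(Z)$ be the Weyl operator with $T(Z)^{-1}uT(Z)=u+u(Z)$. Fix a Gaussian $g$ and put $|Z\rangle=T(Z)g$. Suitably normalized, $\mathcal B\psi(Z)=\langle Z|\psi\rangle$ is an isometry. The law of a form under $|\mathcal B\psi|^2$ is its spectral law convolved with a Gaussian, so moments may be estimated in either one. Let $\mathcal S$ be the Schwartz space, and $\mathcal W\subset\mathcal S$ the span of the Gaussian functions with complex parameters.

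A *dilogarithm product* is a finite product of factors $\Phi(u)^{\pm1}$ and metaplectic operators. Its *tropical map* is the composite of the linear maps of the metaplectic factors and of the maps
$$u'(Z)\longmapsto u'(Z)\pm b_i^{-2}[u(Z)]_+\{u,u'\}.$$
It is positively homogeneous and bi-Lipschitz.

A *truncation* multiplies each factor $\Phi(u)^{\pm1}$ by $\vartheta(u/\varrho)$, where $\vartheta\in C_c^\infty$ equals $1$ near $0$. Truncations converge strongly on $\mathcal S$ as $\varrho\to\infty$.

**Lemma 3.1.** *For a dilogarithm product $A$ write $AT(Z)=T(A^{\rm trop}Z)A_Z$. For each $j\geq0$, the operators $\partial_s^jA_{sZ}^{\pm1}|_{s=1}$ are equicontinuous on $\mathcal S$. The operators $A_Z$ remain equicontinuous for all truncations, with the same tropical map, and also when the forms contain $\lambda$, regarded as a further coordinate.*

*Proof.* The statement is stable under products and is clear for metaplectic operators. Let $A=\Phi(u)$ and $c=u(Z)$. By (2.2), $A_Z=\Phi(u+c)$ if $c\le0$, and $A_Z=\mathrm{const}\cdot e^{\pi iu^2/b_i^2}\Phi(-u-c)^{-1}$ if $c>0$. Since $\Phi\to1$ exponentially at $-\infty$, these multipliers and all their derivatives by $\partial_u$ and $c\,\partial_c$ obey polynomial bounds independent of $c$. Truncation inserts the harmless factor $\vartheta((u+c)/\varrho)$. ∎

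In particular $\langle Z'|A|Z\rangle$ decays rapidly in $|Z'-A^{\rm trop}Z|$, as for Fourier integral operators in [CNR].

**Lemma 3.2.** *Let $A$ be a dilogarithm product and $P$ a Laurent polynomial. Assume that all forms scale with $b$ and that the coefficients of $P$ are analytic in $b\in(0,1)$. Suppose that moving $P$ through the factors of $A$ by (2.2) gives a Laurent polynomial at every step, with final result $P'$. Then*
$$\langle P^*\zeta,A\xi\rangle=\langle\zeta,AP'\xi\rangle\qquad(\zeta,\xi\in\mathcal W),$$
*where $P^*$ is the formal adjoint.*

*Proof.* After dividing the forms by $b$, the brackets are independent of $b$ and the exponents are $O(b)$. For small $b$, the functions $\Phi_{b_i}^{\pm1}$ are holomorphic of exponential growth on any prescribed strip. So each partial product of $A$ sends $\xi$ into the domain of all the exponentials involved, and the identity follows from (2.2).

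The map $b\mapsto\Phi_b\in L^\infty(\mathbb R)$ is real analytic. For $x\le0$ this follows by raising the contour, and for $x\ge0$ from (2.2). Both sides of the identity are therefore analytic in $b$. ∎

**Remark 3.3.** Exponentials of forms are essentially self-adjoint on $\mathcal W$. The operators $e^{2\pi F_i}$, $\mathbf e_i$, $\mathbf f_i$ are conjugates of such exponentials by mutations, and are Laurent in every cluster chart [GS]. By Lemma 3.2, the quantum torus versions of (P1), (P3) and (P4) in [Ip4, GS] thus imply the statements about self-adjoint operators. This includes type $G_2$.

**Lemma 3.4.** *Let $P=\frac1{2\pi i}\partial_x$. Let $M$ be multiplication by a unimodular function of $x$ and of other variables, which extends holomorphically to $0\le\operatorname{Im}x\le\theta$ with $|M|\le c$. Then*
$$M^*e^{-4\pi\theta P}M\le c^2e^{-4\pi\theta P},\qquad M^*f(P)M\le c^2f(P),$$
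*for every Fermi function $f(P)=(1+e^{4\pi\theta(P-a)})^{-1}$.*

*Proof.* The operator $e^{-2\pi\theta P}$ is the shift by $i\theta$, which gives the first inequality. The second follows because $X\mapsto X/(1+X)$ is operator monotone and concave. ∎

## 4 Existence and factorization of the character

Put $x_j'=x_j-(\alpha,t)$ and $y_l'=y_l-(\alpha,t)$. For letters of equal colour put $r_{jl}=x_j+y_l-(\alpha,t)$. Define $A^\pm=A_e^\pm A_f^\pm$ by
$$A_e^-=\Big(\prod_j\Phi(x_j'-\varepsilon(z^-))\Big)^{-1},\qquad A_f^-=\prod_l\Phi(F(z^-)+y_l),$$
$$A_e^+=\Big(\prod_j\Phi(x_j-\varepsilon(z^+))\Big)^{-1},\qquad A_f^+=\prod_l\Phi(F(z^+)+y_l').$$
The *Dehn twist* on $L$ is
$$S=S_0\Gamma^{-1},\qquad S_0=e^{-\pi i|t|^2},\qquad\Gamma=\prod_j\prod_l\Phi(r_{jl}).$$

**Lemma 4.1.** *We have $U_\lambda=A^+\mathcal KA^-$, $\;A_f^-A_e^-=A^-\Gamma$ and $A^+=\Gamma A_f^+A_e^+$.*

*Proof.* All brackets can be computed in the charts of (P1), since the operators $C$ commute with $H$. By (P3) and (2.3), each factor of $U_e$ or $U_f$ splits into a $+$ part followed by a $-$ part. The $-$ part commutes with the $+$ part of every later factor of the same product: if $a$ is the inner product of the two roots, the bracket is $a/2-a/2$. Hence
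$$U_\lambda=U_e^+U_e^-\mathcal KU_f^+U_f^-.$$
Here $U_e^+=A_e^+$, $\mathcal KU_f^+\mathcal K^{-1}=A_f^+$, $\mathcal K^{-1}U_e^-\mathcal K=A_e^-$ and $U_f^-=A_f^-$. The same cancellation shows that $U_e^-$ commutes with $A_f^+$. This proves the first identity.

Let $u_j=x_j'-\varepsilon(z^-)$ and $u_l'=F(z^-)+y_l$. They commute if their colours differ. For equal colours $i$, use the chart ending in $i$. There $u_j$ commutes with every summand of $u_l'$ except the last, and $\{\varepsilon_i+y_l,u_j\}=b_i^2$. So (2.3) gives
$$\Phi(u_j)\Phi(u_l')=\Phi(u_l')\Phi(r_{jl})\Phi(u_j).$$
Since $r_{jl}$ commutes with $u_{l'}'$ for $l'>l$ and with $u_{j'}$ for $j'<j$, the second identity follows. The third is its mirror image. ∎

We regard $A^\pm$ as products of *blocks*. A block is either a factor with argument $z_k+y_l$ (or $z_k+y_l'$), or an $e$-factor together with its conjugating operators $C^{\pm1}$. We call these arguments, and those of the $e$-factors, the *main arguments*. Tropically, a block fixes every point at which its main argument is nonpositive.

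**Theorem 4.2.** *For $\xi,\xi'\in\mathcal S$ and every $M$,*
$$|\langle Z'|\pi_\lambda(\xi',\xi)|Z\rangle|\le C_M(1+|Z|+|Z'|+|\lambda|)^{-M}.$$
*The same bound holds uniformly for truncations of $A^+\mathcal KA^-$. Hence $\pi_\lambda(\xi',\xi)$ is of trace class, and its trace is continuous and rapidly decreasing in $\lambda$.*

*Proof.* By Lemma 3.1 and homogeneity, it suffices to show that a tropical trajectory whose $L$-component is zero at both ends is identically zero.

Only the $e$-blocks change $\mathrm{wt}_x$, and only the $f$-blocks change $\mathrm{wt}_y$. In each case the changes are multiples of simple roots, all of one sign, proportional to the positive parts of the main arguments. So all main arguments are nonpositive, and only $\mathcal K$ moves the point. As $t=0$, it shifts $x_j$ by $\frac12(\alpha,H)$ and fixes the $\mathcal P_\lambda$-component. Thus $H=0$. The inequalities now say $z_k^\pm\le0$ and $\varepsilon_i^{\rm trop}(z^\pm)\ge0$. So $z^\pm=0$ by (P2), and $\lambda=0$ by (2.7). ∎

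### 4.1 Half characters

Put $B^-=A^-$ and $B^+=(A^+)^{-1}$. Let $B^\flat$ denote $B=B^\pm$ with its $e$-part and $f$-part interchanged, and let $B_0$ denote its $f$-part alone. By Lemma 4.1, $B^\flat=B\Gamma$ for both signs. Each of these operators involves a single family $z=z^\pm$, which we now place in its own standard realization.

For each $k$ choose a letter $y_{l(k)}$ of colour $i_k$, and put $G=\sum_ky_{l(k)}\beta_k^\vee$. The operator $t-\frac12\mathrm{wt}_z$ commutes with every $z_k+y_{l(k)}$. Define the metaplectic operator
$$\mathcal G=\exp\Big(-2\pi i\big(t-\tfrac12\mathrm{wt}_z,\ G+\textstyle\sum_kz_k\beta_k^\vee\big)\Big),$$
and the *half character*
$$\langle\eta,\Psi[B]\xi\rangle=\langle\delta_0\otimes\eta,\ \mathcal GB\,(\delta_0\otimes\xi)\rangle.\tag{4.1}$$
Here both delta functions are expanded as $\delta_0=\int e^{2\pi ic\cdot v}g(v)\,dc$, with $g(0)=1$. We abbreviate $\Psi^\pm=\Psi[B^\pm]$ and $\Psi_0^\pm=\Psi[B_0^\pm]$. With $T(\nu)=e^{-2\pi i(\nu,t)}$, put
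$$\Upsilon_B(\nu',\nu)=\langle T(\nu')\eta,\Psi[B]T(\nu)\xi\rangle.$$

**Lemma 4.3.** *For each of the operators $B$ above, (4.1) converges absolutely and defines a continuous map $\mathcal S\to\mathcal S'$. The following hold, with constants given by Schwartz seminorms of $\eta$ and $\xi$.*

(a) *For all $j,M$,*
$$|(\nu\cdot\partial_\nu+\nu'\cdot\partial_{\nu'})^j\Upsilon_B|\le C(1+|\nu|+|\nu'|)^N\big(1+\operatorname{dist}(\nu-\nu',\mathfrak h_+)\big)^{-M}.$$

(b) *For each $c>0$ there is $c'>0$ such that $\Upsilon_B-\Upsilon_{B_0}$ is negligible in $|\nu|$ whenever all $(\alpha_i,\nu)\ge c|\nu|$ and $|\nu-\nu'|\le c'|\nu|$.*

(c) *For $a\in C_c^\infty(\mathfrak h)$, the operator $a(t)\Psi^\pm$ maps $\mathcal S$ to $\mathcal S$.*

*The half characters of truncations converge to $\Psi[B]$, and in* (c) *they converge in $\mathcal S$.*

*Proof.* Let $E_0$ be the space of translations $T(\nu)e^{2\pi ic\cdot v}$; these commute with each other. We use coordinates $(d,\nu)$, where $c_k=\frac12(\alpha_{i_k},\nu)-d_k$. On $E_0$ the tropical values of the main arguments are
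$$-d_k\qquad\text{and}\qquad-(\alpha_i,\nu)-\varepsilon_i^{\rm trop}(-d).$$
Let $P(Z)$ be the sum of the positive parts of those which occur in $B$.

The map $\mathcal G^{\rm trop}$ preserves $E_0$ and changes $\nu$ by $-\sum d_k\beta_k^\vee$. Hence
$$\Upsilon_B(\nu',\nu)=\iint\upsilon\Big((d,\nu),\ \big(d',\nu'-\nu+\textstyle\sum_kd_k\beta_k^\vee\big)\Big)\,dd\,dd',\tag{4.2}$$
where $\upsilon(Z,Z')=\langle T(Z')(g\otimes\eta),\ \mathcal G\,T(Z)^{-1}BT(Z)(g\otimes\xi)\rangle$. We claim that
$$|\upsilon(Z,Z')|\le C_M(1+|Z'|+P(Z))^{-M}.\tag{4.3}$$

By Lemma 3.1, $\upsilon$ decays rapidly in the distance between $(\mathcal G^{\rm trop})^{-1}Z'\in E_0$ and $B^{\rm trop}Z-Z$. Let $P'$ be the sum of the positive parts of the main arguments met along the trajectory of $Z$. Then $P(Z)+|B^{\rm trop}Z-Z|\le CP'$. All blocks change $\mathrm{wt}_z$ by multiples of simple roots of one and the same sign, and $\mathrm{wt}_z$ vanishes on $E_0$. So the distance is at least $cP'$, and also at least $c|Z'|-CP'$. This proves (4.3). Since the $\beta_k^\vee$ are positive, (4.2) converges absolutely and (a) holds for $j=0$.

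By Lemma 3.1, $T(Z)^{-1}BT(Z)$ is a product of operators $\Phi(u+u(Z))^{\pm1}$, conjugated by equicontinuous families with equicontinuous radial derivatives. Here $u(Z)$ is the tropical main argument. So each derivative $\partial_s^j\upsilon(sZ,Z')$ is bounded on $[\frac12,2]$ by a polynomial in $P(Z)$. Interpolating with (4.3), these derivatives satisfy (4.3) as well. Differentiating in the $\nu$-component of $Z'$ only replaces $\eta$ by $t\eta$. Substituting $d\mapsto sd$ in the integral for $\Upsilon_B(s\nu',s\nu)$ now gives (a).

In the situation of (b), only the region $|d|\le Cc'|\nu|$ contributes to (4.2), up to a negligible error. For small $c'$, the main arguments of the $e$-factors are at most $-c|\nu|/2$ there. So these factors differ negligibly from $1$ on $\mathcal S$.

For (c), take $\eta=|Z\rangle$ in (4.1), and let $c_{\rm in},c_{\rm out}$ be the two integration variables. The integrand decays rapidly in
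$$\Delta=|(c_{\rm out},Z)-(\mathcal GB)^{\rm trop}(c_{\rm in},0)|.$$
Suppose $\Delta=0$ and $t(Z)=0$. The subspace $\{v=0,\ t=0\}$ is invariant under $\mathcal G^{\rm trop}$, so $\mathrm{wt}_z$ is unchanged by $B^{\rm trop}$, and $P'=0$. By (P2) the trajectory is zero. By homogeneity,
$$|c_{\rm in}|+|c_{\rm out}|+|Z|\le C(\Delta+|t(Z)|).$$
Hence $\mathcal B(\Psi^\pm\xi)$ is $O\big((1+|t|)^M(1+|Z|)^{2N+1-M}\big)$ for all large $M$, which gives (c). The last assertion follows by dominated convergence. ∎

For fixed $\xi,\xi'\in\mathcal S$ put $\widehat\Theta(\mu)=\int e^{-2\pi i(\lambda,\mu)}\operatorname{Tr}\pi_\lambda(\xi',\xi)\,d\lambda$.

**Proposition 4.4.**

(a) $\Psi^\pm S=S_0\Psi^\pm$.

(b) *For $a\in C_c^\infty(\mathfrak h)$, we have $\int a\,\widehat\Theta\,d\mu=\kappa\langle\Psi^+\xi',a(t)\Psi^-\xi\rangle$.*

(c) *On the spectral subspace $t\in\mathcal C$ we have $\Psi_0^\pm=c^\pm$, where $c^\pm$ is a continuous function of $t\in\mathcal C$ times a unitary commuting with $t$. Moreover $\kappa\,(c^+)^*c^-=D(t)^{-1}$.*

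*Proof.* By Theorem 4.2 and Lemma 4.3 we may compute with truncations. A truncated $B$ is a superposition of Weyl operators with Schwartz density. Write it as $\int e^{2\pi i\sigma\cdot z}\otimes B(\sigma)\,d\sigma$. Then (4.1) becomes
$$\Psi[B]=\int\delta(t-\mu)\,e^{-2\pi i(\mu,G)}B(\sigma(\mu))\,d\mu,\tag{4.4}$$
and by (2.1), $e^{2\pi i(\mu,G)}$ changes the value $t=\mu$ into $t=\bar\mu$.

(a) Expand the $e$-part and the $f$-part in Weyl operators, of weights $\gamma_e$ in $x$ and $\gamma_f$ in $y$. Let $t$ be the incoming value. The terms of (4.4) satisfy
$$\gamma_f-\gamma_e=\mu-w_0\mu,\qquad t-\tfrac12(\gamma_e+\gamma_f)=\bar\mu.$$
Thus $\gamma_e=t-\mu$ and $\gamma_f=t-w_0\mu$. Interchanging the two parts gives the phase $e^{-2\pi i(\gamma_f,\bar\mu)}$ from the $z$-variables, by (2.1), and the phase $e^{-\pi i(\gamma_f,\gamma_e)}$ from $L$. This holds for both signs. The product of the phases is $e^{\pi i(|\mu|^2-|t|^2)}$. So $\Psi[B]\Gamma=\Psi[B^\flat]=S_0^{-1}\Psi[B]S_0$.

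(b) Write $\mathcal K=\int e^{2\pi i(h,H)}\otimes\delta(t-h)\,dh$, and compute the trace as the integral of the Weyl symbol. By (2.7), integration against $e^{-2\pi i(\lambda,\mu)}$ selects $h=\bar\mu$ and $\sigma^\pm=\mp\sigma(\mu)$. The ordering phase is $1$, because $\bar\mu\perp\mu-w_0\mu$. Therefore
$$\widehat\Theta(\mu)=\kappa\,\langle\xi',A^+(-\sigma(\mu))\,\delta(t-\bar\mu)\,A^-(\sigma(\mu))\xi\rangle,$$
which is (b), by (4.4).

(c) Use the right side of (2.6) and truncate only its main factors. The proof of Lemma 4.3 applies to this factorization too. For $\mu\in\mathcal C$ all $\sigma_k=\sigma_k(\mu)$ are positive, so in the limit
$$A_f^-(\sigma)=e^{-\pi i\varpi}\prod_k\hat\Phi(\sigma_k)\cdot J,\qquad A_f^+(-\sigma)=e^{-\pi i\varpi}\prod_k\hat\Phi(-\sigma_k)\cdot e^{2\pi i|t|^2}J^{-1}e^{-2\pi i|t|^2}.$$
Here $J=\prod_ke^{2\pi i\sigma_kF_{i_k}(y)}$, and
$$\varpi=\tfrac12\sum_{k<l}\sigma_k\sigma_l(\alpha_{i_k},\alpha_{i_l})=\tfrac14|\mu-w_0\mu|^2-\tfrac12\sum_kb_{i_k}^2\sigma_k^2.$$
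The unitary $J$ also changes $t=\mu$ into $t=\bar\mu$, so $c^\pm$ has the stated form.

On the fibre $t=\mu$, the Gaussians in $A_f^+(-\sigma)A_f^-(\sigma)$ contribute $e^{2\pi i(|\mu|^2-|\bar\mu|^2)}=e^{\pi i|\mu-w_0\mu|^2/2}$. This cancels the first term of $\varpi$. Hence
$$\kappa\,(c^+)^*c^-=\prod_kb_{i_k}^{-2}e^{\pi ib_{i_k}^2\sigma_k^2}\hat\Phi(\sigma_k)\hat\Phi(-\sigma_k),$$
which is $D(\mu)^{-1}$ by (2.4). ∎

## 5 Conjugacy classes

Number the forms $r_{jl}$ as $r_a$, in their order in $\Gamma$, and let $\alpha_a$ be the root of $r_a$. There is an $\mathfrak h$-valued position operator $Q$, conjugate to $t$, which commutes with all $r_a$. To construct it, change the sign of the sum in (2.5). This gives a family $\tilde x$ commuting with $x$. Put $(\alpha_i,Q)=(\alpha_i,t)-2\tilde x_j$ for some letter $j$ of colour $i$, and add a skew linear function of $\mathrm{wt}_x-\mathrm{wt}_y$ to make the components commute. Then
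$$L=L^2(\mathfrak h)\otimes L',\qquad t=\tfrac1{2\pi i}\partial_Q,\qquad r_a=m_a-(\alpha_a,Q),$$
where the $m_a$ are forms on $L'$. We write $m$ for the collection of all coordinates on the phase space of $L'$.

Thus $S$ describes a free particle which receives a kick from the walls at each integer time:
$$\Phi(r_a)\,t\,\Phi(r_a)^{-1}=t+\alpha_a\varphi'(r_a).$$
We write $\psi_{n,a}$ for the vector obtained from $S^n\psi$ just before the factor $\Phi(r_a)^{-1}$ acts.

For $J\subset I$, deleting the letters of colours outside $J$ gives an operator $S_J$ on $L$, with its own polynomials $\chi_V$. Results 5.1, 5.2 and 5.3(a)–(c) hold for these systems with the same proofs.

The exponents in $\chi_V$ have the form $(\nu,t)+\sum n_ar_a$ with integers $n_a\ge0$. The terms with all $n_a=0$ add up to $\mathrm{ch}_V(t)$. Fix a nontrivial $V$, and let $h(Z)$ be the maximum of its exponents at $Z$.

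**Proposition 5.1.** *For $\zeta,\xi\in\mathcal W$, $n\in\mathbb Z$ and every $V$, we have $\langle\chi_V^*\zeta,S^n\xi\rangle=\langle\zeta,S^n\chi_V\xi\rangle$. The function $h$ is invariant under $S^{\rm trop}$, and*
$$h\asymp|t|+\sum_a[r_a]_+.\tag{5.1}$$

*Proof.* Write the matrix on $V$ as $\mathcal KU_e'U_f$, and move the factors of $U_e'=\mathcal K^{-1}U_e\mathcal K$ to the right one step at a time. Factors of different colours commute. For equal colours, with arguments $u_j$ and $u_l'$, Lemma 4.1 in rank one gives
$$\Phi(u_j)^{-1}\Phi(u_l')\,\Phi(r_{jl})=\Phi(r_{jl}+(\alpha,H))\,\Phi(u_l')\,\Phi(u_j)^{-1}.$$
This identity is valid on $V$, because (2.3) holds for the formal series and (P3) embeds $\mathcal U_q(\mathfrak{sl}_2)$ in a quantum torus [Ip4].

The factor $\Phi(r_{jl})$ commutes with everything to its right. The factor $\Phi(r_{jl}+(\alpha,H))$ commutes with everything to its left except $\mathcal K$, which turns it into $\Phi(r_{jl})$. So each exchange conjugates the trace by one factor of $\Gamma$, and all intermediate traces are Laurent polynomials.

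The final trace is $\operatorname{tr}(\mathcal KU_fU_e')$. By cyclicity on weight spaces, its terms of weight $\gamma$ in $x$ are those of $\chi_V$, multiplied on the left by $e^{\pi i|\gamma|^2-2\pi(\gamma,t)}$. So it equals $S_0^{-1}\chi_VS_0$. Hence $S^{-1}\chi_VS=\chi_V$ formally, and Lemma 3.2 applies.

Conjugation by $\Phi(r)$ multiplies the terms with exponents in a coset $u+\mathbb Zr$ by a rational function of $e^{2\pi r}$. This function is regular and nonzero at $0$, and has degree $\{r,u\}/b_i^2$. So the maximum of the exponents transforms by the tropical map, and $h$ is invariant.

The shape of the exponents gives $c|t|\le h\le C(|t|+\sum[r_a]_+)$. The tropical kicks add $b_i^{-2}[r_a]_+\alpha_a$ to $t$, so invariance gives $\sum[r_a]_+\le Ch$. ∎

Call $\psi\in L$ *admissible* if for every $V$ there is $\psi_V\in L$ such that $\langle\chi_V^*\zeta,S^n\psi\rangle=\langle\zeta,S^n\psi_V\rangle$ for all $\zeta\in\mathcal W$ and $n\in\mathbb Z$. Vectors in $\mathcal W$ are admissible. Put $\|\psi\|_*=\|\psi\|+\sum\|\psi_V\|$, the sum being over the finitely many modules in the next proof.

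**Lemma 5.2.** *For admissible $\psi$ and every $M$, we have $\|h^M\mathcal B\psi_{n,a}\|\le C_M\|\psi\|_*$. Moreover*
$$\sum_{n\in\mathbb Z}\sum_a\langle\psi_{n,a},\varphi'(r_a)\psi_{n,a}\rangle\le C\|\psi\|_*^2.\tag{5.2}$$

*Proof.* Call $Z$ *good* if for some $j$ we have $|(\omega_j,t)|\ge ch$, and $r_a\le-C_0h$ for all $a$ of colour $j$. We first show that for a fixed small $c$ and any $C_0$, every point with $h>0$ becomes good within a bounded number of tropical steps.

Normalize $h=1$. Then $t$ is bounded along the orbit, so the sum of all kicks is bounded. Given $n_1$ and $\epsilon$, within bounded time there is therefore a run of $2n_1$ steps whose kicks total at most $\epsilon$. During this run $t$ is close to a constant $t_0$, and $|t_0|$ is bounded below by (5.1). Since $|t_0|^2=\sum_j(\alpha_j^\vee,t_0)(\omega_j,t_0)$, both factors are bounded away from zero for some $j$. Each $r_a$ of colour $j$ then moves monotonically, at a speed bounded below, and stays below $C\epsilon$. So the middle point of the run is good if $n_1$ is large.

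Next we estimate $\mathcal B\psi$ at good points. The terms of $\chi_V$ without letters of colour $j$ depend only on the restriction of $V$ to the corresponding Levi subalgebra, hence only on $\mathrm{ch}_V$. Twisting by the Levi character $\omega_j$ multiplies them by $X=e^{2\pi(\omega_j,t)}$.

Let $d$ be the dimension of the $j$-th fundamental module, and let $V^k$ be the module whose character is that of its $k$-th exterior power. Since $\omega_j$ is one of the weights,
$$\sum_{k=0}^d(-1)^k\chi_{V^k}^*X^{d-k}\equiv0$$
modulo terms containing some $r_a$ of colour $j$. Note that $\chi_{V^0}=\chi_{V^d}=1$.

If $(\omega_j,t(Z))>0$, multiply on the right by $X^{-d}$. In either case apply the identity to $|Z\rangle$ and pair with $\psi$. We have $e^{2\pi u}|Z\rangle=e^{2\pi u(Z)}T(Z)e^{2\pi u}g$. So for large $C_0$, every term other than $\langle Z|\psi\rangle$ is $O(e^{-ch})$ times the transform of $\psi$ or $\psi_{V^k}$ with a fixed Gaussian window. Thus $\mathcal B\psi$ has norm $O(e^{-cR})\|\psi\|_*$ on the good points with $h\ge R$.

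This remains true, with other constants, on an $\epsilon h$-neighbourhood of those points. The first paragraph, Lemma 3.1 and Schur's test now give $\|1_{h\ge R}\mathcal B\psi\|\le C_MR^{-M}\|\psi\|_*$. Apply this to $S^n\psi$, and use Lemma 3.1 for the intermediate vectors. Finally, (5.2) follows by summing the increments of the bounded sequence $\langle S^n\psi,(\rho,t)S^n\psi\rangle$. ∎

Call a bounded sequence in $L$ *escaping* if the laws of $t$ are tight and every $r_a$ tends to $-\infty$ in probability. By (5.2) and $|\Phi-1|\le C\varphi'$, the sequence $S^n\psi$ escapes as $n\to\pm\infty$ when $\psi\in\mathcal W$. By density, this holds for all $\psi$.

**Proposition 5.3.**

(a) *There are $\mathfrak h$-valued self-adjoint operators $\hat\mu^\pm$, commuting with $S$, such that $S^{-n}a(t)S^n\to a(\hat\mu^\pm)$ strongly as $n\to\pm\infty$, for bounded continuous $a$. We put $\hat\mu=\hat\mu^+$.*

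(b) *$\chi_V=\mathrm{ch}_V(\hat\mu)$ on $\mathcal W$. Hence vectors with $|\hat\mu|\le R$ are admissible, with $\|\psi\|_*\le C_R\|\psi\|$.*

(c) *If $(\psi_n)$ escapes and $f\in C_0(\mathbb R)$, then $f(\mathrm{ch}_V(\hat\mu))\psi_n-f(\mathrm{ch}_V(t))\psi_n\to0$. In particular $|\hat\mu^-|=|\hat\mu^+|$.*

(d) *For $\xi\in\mathcal W$ and $n\ge1$, all moments of $t$, $m$ and $Q/n$ in $\xi_{n,a}$ are bounded, and $(t-Q/n)S^n\xi\to0$. The operator $\hat\mu$ takes values in $\overline{\mathcal C}$.*

*Proof.* (a) By Lemma 3.4, the operators $S^{-n}(1+e^{2\pi(\omega_i,t)})^{-1}S^n$ decrease with $n$. So they have commuting strong limits. By tightness, $0$ and $1$ are not eigenvalues of the limits.

(b), (c) Put $a_0(t)=e^{-|t|^2}$. If all $r_a(Z)\le-R$, the vector $(\chi_V^*-\mathrm{ch}_V(t))a_0(t)|Z\rangle$ is the translate by $T(Z)$ of a function with Schwartz seminorms $O(e^{-2\pi R})$. Let $(\psi_n)$ escape and let $a\in C_c^\infty$. Expand $(a/a_0)(t)\psi_n$ in coherent states and discard the points outside this region, with $R\to\infty$ slowly. We obtain $\zeta_n\in\mathcal W$ such that
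$$\zeta_n-a(t)\psi_n\to0,\qquad\chi_V^*\zeta_n-\mathrm{ch}_V(t)a(t)\psi_n\to0.\tag{5.3}$$
Take $\psi_n=S^n\psi$ and insert $\zeta_n$ in Proposition 5.1. In the limit,
$$\langle\mathrm{ch}_V(\hat\mu)a(\hat\mu)\psi,\xi\rangle=\langle a(\hat\mu)\psi,\chi_V\xi\rangle.$$
This proves (b), and shows that $\chi_V^*=\chi_V$. Now (5.3) and tightness give (c) for resolvents, hence for all $f$. Taking $n\to-\infty$ gives $\mathrm{ch}_V(\hat\mu^-)=\mathrm{ch}_V(\hat\mu^+)$ for all $V$, and characters separate the $W$-orbits in $\mathfrak h$.

(d) For a coordinate $m$ and large $C$, the forms $P=\pm m+C(\rho,t)$ commute with $S_0$ and satisfy $\{P,r_a\}\ge0$. By Lemma 3.4, the expectation of $e^{-4\pi\theta P}$ does not increase, for small $\theta$. Together with Lemma 5.2 this bounds the moments of $m$.

Each step adds $t$ to $Q$. So Hölder's inequality bounds the moments of $Q/n$, and $S^{-n}(Q/n)S^n\xi$ has the same limit $\hat\mu\xi$ as $S^{-n}tS^n\xi$. Dominance follows from $(\alpha_a,Q)\ge-|m_a|-[r_a]_+$. ∎

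**Theorem 5.4.** *The walls have spectral measure zero for $\hat\mu$. The strong limit $\Omega=\lim_{n\to\infty}S_0^{-n}S^n$ exists on $L$. It is an isometry onto the subspace $t\in\mathcal C$, and it intertwines $\hat\mu$ with $t$.*

*Proof.* Let $J\subset I$. We first show that $\Omega_J=\lim S_J^{-n}S^n$ exists on the subspace where $(\alpha_j,\hat\mu)>0$ for all $j\notin J$. We use Graf's propagation estimate, as in [DG].

Extend the evolution to real times $\tau\geq1$, by free motion between the kicks. For a smooth function $F$ on $\mathfrak h$ put $Y=Q/\tau$ and
$$M_F=F(Y)+\operatorname{Re}\big(\nabla F(Y)\cdot(t-Y)\big).$$
Between kicks, its Heisenberg derivative is
$$\tau^{-1}(t-Y)\cdot F''(Y)(t-Y)+O(\tau^{-3}).$$
A kick changes it by $(\alpha_a,\nabla F(Y))\varphi'(r_a)$. For $F(Y)=\langle Y\rangle=(1+|Y|^2)^{1/2}$, the operator $M_F$ is bounded relative to $t$, and $F''\ge\langle Y\rangle^{-3}$. So Lemma 5.2 gives
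$$\int_1^\infty\|\langle Y\rangle^{-3/2}(t-Y)\psi(\tau)\|^2\,\frac{d\tau}\tau\le C\|\psi\|_*^2,\tag{5.4}$$
for admissible $\psi$, both for $S$ and for $S_J$.

Now let $F\in C_c^\infty$ be supported where $(\alpha_j,Y)>0$ for all $j\notin J$. Evolve $\xi\in\mathcal W$ by $S$. Evolve a unit vector $\eta$ in the range of $E_R=1(|\hat\mu_J|\le R)$ by $S_J$. Consider $\langle\eta(\tau),M_F\,\xi(\tau)\rangle$.

By (5.2), (5.4) and the Cauchy–Schwarz inequality, the free motion and the common kicks contribute a convergent series, with tails small uniformly in $\eta$. The remaining kicks contribute negligibly, because on the support of $F$ their arguments satisfy $r_a\le m_a-c\tau$. So $E_RS_J^{-n}M_FS^n\xi$ converges in norm.

By Proposition 5.3(d), $M_FS^n\xi-S^nF(\hat\mu)\xi\to0$. The sequence $S^nF(\hat\mu)\xi$ escapes. By Proposition 5.3(c) for $S_J$, and the properness of $\mathrm{ch}_V$ for nontrivial $V$, its component outside the range of $E_R$ is uniformly small for large $R$. Hence $\Omega_J$ exists. It is isometric, and it intertwines $\hat\mu$ with $\hat\mu_J$ by Proposition 5.3(a).

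Suppose that $\hat\mu$ has mass on the face where exactly the roots $\alpha_i$, $i\in J$, vanish, with $J\ne\emptyset$. Then $\Omega_J$ gives an admissible $\psi\ne0$ for $S_J$ on which $\hat\mu_J^+$ is orthogonal to these roots. The component of $t$ orthogonal to them is conserved by $S_J$, and $|\hat\mu_J^-|=|\hat\mu_J^+|$. So $\hat\mu_J^-$ is also orthogonal to them on $\psi$.

Let $\rho_J$ be the half sum of the positive roots of the subsystem $J$. The expectation of $(\rho_J,t)$ in $S_J^n\psi$ tends to $0$ as $n\to\pm\infty$. But it is strictly increasing, since $\varphi'>0$. This is a contradiction.

The case $J=\emptyset$ now gives $\Omega$ on all of $L$. If $\eta\in\mathcal S$ has compact $t$-support in $\mathcal C$, then $\|(\Gamma-1)S_0^n\eta\|$ is summable. So $\eta$ lies in the range of $\Omega$. ∎

This proves part 2 of the Main Theorem.

## 6 The character formula

For a large parameter $R$, put $\tilde Q=Q+R^{1/4}\rho$, and let $\mathcal A=\operatorname{Re}(\tilde Q\cdot t)$ be the generator of dilations of $\tilde Q$. It is the momentum conjugate to $\log|\tilde Q|$.

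**Lemma 6.1.** *Let $\xi\in\mathcal W$ and $\delta>0$. For $1\le n\le R/\delta$, the component of $S^n\xi$ on which $\mathcal A-|\tilde Q|^2/n\le-\delta R$ is negligible in $R$.*

*Proof.* Put $\mathcal A_\tau=\mathcal A-|\tilde Q|^2/\tau$, $\theta=R^{-1/2}$ and $f(x)=(1+e^{4\pi\theta(x+\delta R/2)})^{-1}$. The expectation of $f(\mathcal A_\tau)$ is negligible at $\tau=1$. We show that it stays so.

Under free motion, $\mathcal A_\tau$ becomes $-\mathcal A-|\tilde Q|^2/\tau$ in the Heisenberg picture. This is a momentum for $x=-\log|\tilde Q|$. Increasing $\tau$ conjugates it by $M=\exp(-\pi is\,e^{-2x})$ with $s>0$. Since $|M|\le1$ for $0\le\operatorname{Im}x\le\theta$, Lemma 3.4 shows that the expectation does not increase.

For a kick, restrict to the subspace where $(\alpha_a,\tilde Q)\ge0$ and $|m_a|\le R^{1/4}$. This subspace reduces both $\mathcal A_n$ and $\Phi(r_a)$. The discarded component is negligible by Lemma 5.2 and Proposition 5.3(d).

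With $x=\log|\tilde Q|$, the kick is $M=\Phi(m'-ce^x)^{-1}$, where $c\ge0$ and $|m'|\le CR^{1/4}$. For $0\le\operatorname{Im}x\le\theta$, the argument has nonpositive imaginary part. If that part is at least $-b_i^2/2$, then $|M|\le1$. Otherwise the argument lies in a narrow sector about the negative axis, with real part below $-c'\sqrt R$, and $|M|\le1+Ce^{-c''\sqrt R}$. There are $O(R)$ kicks, so Lemma 3.4 completes the proof. ∎

**Proposition 6.2.** *For $\xi\in\mathcal S$, we have $\Psi^\pm\xi=c^\pm\Omega\xi$ on $t\in\mathcal C$.*

*Proof.* By continuity we may take $\xi\in\mathcal W$. Fix $\mu_0\in\mathcal C$ and a small $\delta>0$. It suffices to test against $\eta\in\mathcal S$ with $t$-support in the ball of radius $\delta$ about $\mu_0$. Put $\eta_n=S_0^n\eta$. By Proposition 4.4 and Theorem 5.4,
$$\langle\eta_n,\Psi^\pm S^n\xi\rangle=\langle\eta,\Psi^\pm\xi\rangle,\qquad\langle\eta_n,\Psi_0^\pm S^n\xi\rangle\to\langle\eta,c^\pm\Omega\xi\rangle.$$
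So we must show that $\langle\eta_n,(\Psi^\pm-\Psi_0^\pm)S^n\xi\rangle\to0$.

We use the expansion
$$\zeta=\int T(\nu)\zeta_\nu\,d\nu,\qquad\zeta_\nu=\vartheta(Q)T(-\nu)\zeta,\tag{6.1}$$
where $\vartheta\in C_c^\infty$ has integral $1$. If $t$, $m$ and $Q/R$ have bounded moments in $\zeta$, then all Schwartz seminorms of $\zeta_\nu$ are $O((1+|\nu|/R)^{-M})$.

Split $S^n\xi$ by a smooth partition of unity in $Q$. The inner piece is supported in $|Q|\le n(|\mu_0|+3\delta)$. The outer pieces are supported in $R\le|Q|\le3R$, where $R=2^kn(|\mu_0|+2\delta)$ and $k\ge0$.

*The inner piece.* Expand both vectors by (6.1). Up to negligible terms, $|\nu'-n\mu_0|\le2\delta n$ and $|\nu|\le n(|\mu_0|+4\delta)$. Hence
$$(\mu_0,\nu-\nu')\le6\delta|\mu_0|n.$$
By Lemma 4.3(a) we may also assume that $\nu-\nu'$ is within $\delta n$ of $\mathfrak h_+$. Since $\mu_0$ is strictly dominant, these two conditions give $|\nu-\nu'|\le C\delta n$. For small $\delta$, Lemma 4.3(b) shows that the contribution of $\Psi^\pm-\Psi_0^\pm$ is negligible.

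*The outer pieces.* Let $\zeta=\vartheta_R(Q)S^n\xi$ be an outer piece, and let $\Psi$ be $\Psi^\pm$ or $\Psi_0^\pm$. We show that $\langle\eta_n,\Psi\zeta\rangle$ is negligible in $R$.

By Lemma 6.1, $S^n\xi=e^{\pi i|\tilde Q|^2/n}\psi$, where $\mathcal A\ge-\delta R/8$ on $\psi$ up to a negligible error. As a function of $\log|\tilde Q|$, the multiplier $\vartheta_R\,e^{\pi i|\tilde Q|^2/n}$ has frequencies at least $(1-o(1))R^2/n$, by non-stationary phase. On the other side, $S_0^{-n}\mathcal AS_0^n=\mathcal A+n|t|^2$, and the same argument in the $t$-representation applies to $\eta$. So up to negligible errors,
$$\mathcal A\ge(|\mu_0|+\tfrac74\delta)R\ \text{ on }\zeta,\qquad\mathcal A\le(|\mu_0|+\tfrac54\delta)R\ \text{ on }\eta_n.\tag{6.2}$$

Choose $w\in C_c^\infty(-1,1)$ with $w(0)=1$, and put
$$\mathcal F(s',s)=w(s')w(s)\,\langle e^{2\pi is'\mathcal A}\eta_n,\ \Psi e^{2\pi is\mathcal A}\zeta\rangle.$$
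Each derivative of $\mathcal F$ is bounded by some power of $R$, and the diagonal derivatives satisfy a better bound. Commuting $\Psi$ with $\operatorname{Re}(Q\cdot t)$ applies the Euler operator to $\Upsilon$ and changes the two test vectors by fixed continuous operators on $\mathcal S$. Commuting with $t$ only changes the test vectors. So Lemma 4.3(a) and (6.1) give
$$(\partial_s+\partial_{s'})^j\mathcal F=O(R^{C+j/4}),\qquad\text{with }C\text{ independent of }j.\tag{6.3}$$

The Fourier transform of $\mathcal F$ is $\langle\hat w(E'-\mathcal A)\eta_n,\Psi\,\hat w(E-\mathcal A)\zeta\rangle$. If $E-E'\ge\delta R/4$, it is negligible by (6.3). Otherwise (6.2) makes one of the two vectors negligible in norm. That vector is polynomially bounded in all Schwartz seminorms, so by interpolation it is negligible in all of them. Thus the Fourier transform is negligible everywhere, and it decays rapidly outside a region of polynomial size. Therefore $\mathcal F(0,0)$ is negligible. Summing over $k$ completes the proof. ∎

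*Proof of the Main Theorem.* Parts 1 and 2 were proved in Theorem 4.2, Proposition 5.3 and Theorem 5.4. For $a\in C_c^\infty(\mathcal C)$, Propositions 4.4 and 6.2 give
$$\int a\,\widehat\Theta\,d\mu=\kappa\langle c^+\Omega\xi',a(t)c^-\Omega\xi\rangle=\langle\xi',a(\hat\mu)D(\hat\mu)^{-1}\xi\rangle.\tag{6.4}$$
By polarization we may take $\xi'=\xi$. By (P4), the continuous function $\widehat\Theta$ is $W$-invariant, and by (6.4) it is nonnegative. It is the Fourier transform of a continuous integrable function, so it is integrable. Fourier inversion gives
$$\operatorname{Tr}\pi_\lambda(\xi,\xi)=\int_{\mathcal C}\sum_{w\in W}e^{2\pi i(w\lambda,\mu)}\,\widehat\Theta(\mu)\,d\mu.$$
By (6.4) and Theorem 5.4, this is the absolutely convergent integral $\langle\xi,\Theta_\lambda(\hat\mu)\xi\rangle$. ∎

## 7 Virtual highest weights and examples in low ranks

The virtual highest weight of [Ip3] is the value $K_i=-q_i^{-1}e^{-\pi(\alpha_i,\Lambda)}$, that is, $H=\Lambda+i(\rho+\rho^\vee)$. The lowering operators of the two halves of the modular double shift $H$ by $i\alpha$ and $i\alpha^\vee$. Expanding (1.1) on $\mathcal C$ gives the following.

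**Corollary 7.1.** *The character of $\mathcal P_\lambda$ is the sum of the formal characters of the Verma modules of the modular double whose highest weights are the virtual highest weights of the $\mathcal P_{w\lambda}$:*
$$\Theta_\lambda(\mu)=\sum_{w\in W}\frac{e^{2\pi i(w\lambda+i\rho+i\rho^\vee,\ \mu)}}{\prod_{\alpha>0}(1-e^{-2\pi(\alpha,\mu)})(1-e^{-2\pi(\alpha^\vee,\mu)})}.$$

The function $\Theta_\lambda(\mu)$ is entire in $\lambda$. The Weyl character and denominator formulas give an analytic continuation of the kind proposed in [Ip3].

**Corollary 7.2.** *For the irreducible finite dimensional module $V$ of highest weight $\nu$,*
$$\mathrm{ch}_V(\mu)=\sum_{w\in W}\operatorname{sgn}(w)\,\Theta_{-i(\nu+\rho+w\rho^\vee)}(\mu).$$

By [Ip3], the values of these functions are the eigenvalues of the positive Casimirs. So the central characters are obtained from the global characters by analytic continuation.

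**Type $A_1$.** For one-letter words, the two-dimensional module gives Kashaev's length operator
$$\chi_V=e^{\pi(\alpha,t)}+e^{-\pi(\alpha,t)}+e^{2\pi r+\pi(\alpha,t)}.$$
Write $(\alpha,\mu)=2bP$ and $(\alpha,\lambda)=2b\lambda_1$. Then $\chi_V=2\cosh2\pi bP$, and
$$\Theta_\lambda=\frac{\cos4\pi\lambda_1P}{2\sinh(2\pi bP)\sinh(2\pi P/b)}.$$
This is the ratio of Virasoro modular kernels in [ZZ].

**Type $A_2$.** In orthonormal coordinates with $\sum\lambda_j=\sum\mu_j=0$, the numerator is a permanent:
$$\Theta_\lambda(\mu)=\frac{\operatorname{per}\big(e^{2\pi i\lambda_j\mu_k}\big)}{\prod_{j<k}4\sinh\pi b(\mu_j-\mu_k)\,\sinh\pi b^{-1}(\mu_j-\mu_k)}.$$
The same formula holds in type $A_n$.

**Type $B_2$.** In orthonormal coordinates the numerator is
$$4\cos2\pi\lambda_1\mu_1\cos2\pi\lambda_2\mu_2+4\cos2\pi\lambda_2\mu_1\cos2\pi\lambda_1\mu_2.$$
The denominator contains the root system $B_2$ at $b$ and the root system $C_2$ at $b^{-1}$:
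$$D(\mu)=\prod_\pm4\sinh\pi b(\mu_1\pm\mu_2)\sinh\pi b^{-1}(\mu_1\pm\mu_2)\cdot\prod_{j=1,2}4\sinh(\pi b\mu_j)\sinh(2\pi b^{-1}\mu_j).$$
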